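\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\JB}{\mathrm{JB}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uf}{\mathfrak{u}}

\begin{document}
\title{Cocalibrated structures on almost Abelian Lie algebras via bivectors}
\author{Claude}
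\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Freibert's classification of the seven-dimensional Lie algebras with a codimension one Abelian ideal that carry a cocalibrated $\G_2$-, $\G_2^*$- or $(\G_2)_{\bC}$-structure. All cases reduce to one linear equation for a bivector of rank four or six on the ideal. The proof uses no classification of trivectors, no transitivity property of the exceptional groups and no computation of stabilizers of four-forms.
\end{abstract}

\maketitle

\section{Introduction}

Metrics with holonomy $\Spin(7)$ and $\Spin_0(3,4)$ were first constructed by Bryant \cite{Br}. Hitchin's flow \cite{Hi} and its pseudo-Riemannian version \cite{CLSS} produce metrics with holonomy inside these groups from a $\G_2$- or $\G_2^*$-structure in dimension seven. The initial structure has to be \emph{cocalibrated}, that is, its Hodge dual has to be closed. For left-invariant structures on a Lie group this is an algebraic condition. Freibert \cite{F1} determined when it can be met on an \emph{almost Abelian} Lie algebra, meaning one with an Abelian ideal of codimension one, and solved the complex version of the problem as well. We give a simpler proof of these results.

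Throughout, $\bF$ is $\bR$ or $\bC$, and $\g$ is a seven-dimensional Lie algebra over $\bF$ with a six-dimensional Abelian ideal $\uf$. We fix $e_7\in\g\setminus\uf$ and put $f:=\ad(e_7)|_{\uf}$. In a fixed complex Jordan normal form of $f$, let $\lambda_i$ be the $i$-th diagonal entry and $\JB(i)$ the block containing that entry. By a \emph{split structure} we mean a $\G_2^*$-structure if $\bF=\bR$ and a $(\G_2)_{\bC}$-structure if $\bF=\bC$. With this convention, the four main theorems of \cite{F1} become the following two.

\begin{theorem}\label{Th1}
Let $\omega$ be a non-degenerate two-form on $\uf$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\g$ carries a cocalibrated split structure for whose metric $\uf$ is non-degenerate.
\item[(b)] $f$ is $\GL(\uf)$-conjugate to an element of $\mathfrak{sp}(\uf,\omega)$.
\item[(c)] For all $k\geq 1$ and $\lambda\neq 0$, the complex Jordan normal form of $f$ has as many blocks of size $k$ with eigenvalue $\lambda$ as with eigenvalue $-\lambda$. For odd $k$, it has an even number of blocks of size $k$ with eigenvalue $0$.
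\end{enumerate}
If $\bF=\bR$, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\g$ carries a cocalibrated $\G_2$-structure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Th2}
Let $\uf=V_2\oplus V_4$ with $\dim V_k=k$, and let $\omega_4$ be a non-degenerate two-form on $V_4$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\g$ carries a cocalibrated split structure.
\item[(b)] $f$ is $\GL(\uf)$-conjugate to an endomorphism of $V_2\oplus V_4$ of the form
\[
\begin{pmatrix} f_2 & 0\\ h & f_4-\frac12\tr(f_2)\,\id\end{pmatrix},
\qquad f_2\in\mathfrak{gl}(V_2),\quad h\in\mathrm{Hom}(V_2,V_4),\quad f_4\in\mathfrak{sp}(V_4,\omega_4).
\]
\item[(c)] The set $\{1,\ldots,6\}$ can be divided into three pairs $I_1,I_2,I_3$ with the following properties, where $s:=-\sum_{i\in I_3}\lambda_i$.
\begin{enumerate}
\item[(i)] $\sum_{i\in I_1}\lambda_i=\sum_{i\in I_2}\lambda_i=s$.
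\item[(ii)] Whenever $I_1=\{i_1,j_1\}$, $I_2=\{i_2,j_2\}$ and $\JB(i_1)=\JB(i_2)$, we have $\lambda_{i_1}=\lambda_{i_2}=s/2$ or $\JB(j_1)=\JB(j_2)$.
\item[(iii)] A Jordan block containing three of the indices in $I_1\cup I_2$ contains all four and has eigenvalue $s/2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{F1} restricts the Hodge dual to $\uf$ and finds the possible orbits of this four-form with the help of Westwick's classifications of trivectors \cite{W1,W2}. It then computes their stabilizer groups and applies two quoted theorems of matrix theory. Freibert later obtained the real orbits from the transitivity of $\G_2$ and $\G_2^*$ on lines of a given causal type, together with an explicit Witt basis \cite[Section 2.1]{F2}; the stabilizer in the degenerate case is there still taken from \cite{F1}. For $\G_2$ itself, the induced $\mathrm{SU}(3)$-structure on $\uf$ gives a quick passage from (d) to (b) in Theorem \ref{Th1}, see Bagaglini and Fino \cite[Section 3]{BF}. That argument needs a unit normal to $\uf$, so it does not reach Theorem \ref{Th2}.

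Our proof treats all cases at once. The restricted four-form is dual to a bivector $b\in\Lambda^2\uf$, and the structure is cocalibrated exactly when
\[
B.b=0,\qquad\text{where } B:=f-\tfrac12\tr(f)\,\id.
\]
Contracting and polarizing the formula that defines the metric shows that $b$ has rank six or four. The equation $B.b=0$ says that $B$ preserves the support of $b$ and a symplectic form on it, and the two ranks give the two conditions (b). Apart from the formula for the metric, we assume only textbook linear algebra. In particular, we prove the two theorems of matrix theory.

Several ideas are retained from \cite{F1}: the restriction to $\uf$, the duality between forms and multivectors, the detection of rank six by the metric, the transport of a model structure by a linear map, and the comparison of Jordan forms on invariant subspaces. The rank statement itself is also known, in the form that a non-zero null imaginary split octonion has a three-dimensional annihilator, see \cite{BH}. The simplification lies in deriving it by polarization and in expressing closedness through $B$ and $b$.

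Section \ref{sec:prelim} contains the definitions and the linear algebra. In Section \ref{sec:rank} we compute the rank of $b$, and in Section \ref{sec:class} we prove the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cocalibrated structures on Lie algebras}

\begin{definition}
For a basis $E_1,\ldots,E_7$ of $\g$ and $\epsilon=\pm1$, put
\[
\varphi=\epsilon(E^{127}+E^{347})+E^{567}+E^{135}-E^{146}-E^{236}-E^{245},\qquad \vol=E^{1234567}.
\]
If $\bF=\bR$, such a form $\varphi$ is a \emph{$\G_2$-structure} for $\epsilon=1$ and a \emph{$\G_2^*$-structure} for $\epsilon=-1$. If $\bF=\bC$ and $\epsilon=1$, the pair $(\varphi,\vol)$ is a \emph{$(\G_2)_{\bC}$-structure}. The word \emph{structure} refers to any of these three types.
\end{definition}

The \emph{metric} of a structure is the symmetric bilinear form $g$ defined by
\begin{equation}\label{eq:metric}
(v\hook\varphi)\wedge(w\hook\varphi)\wedge\varphi=6\,g(v,w)\,\vol .
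\end{equation}
Its matrix in the basis $E_1,\ldots,E_7$ is $\mathrm{diag}(\epsilon,\epsilon,\epsilon,\epsilon,1,1,1)$, and in the real case $g$ and $\vol$ depend only on $\varphi$, see \cite{Br,CLSS}. So $g$ is non-degenerate, and it has non-zero null vectors exactly when the structure is split. We write $\xi^\sharp$ for the vector $g$-dual to $\xi\in\g^*$. The \emph{Hodge dual} $\psi=\star_\varphi\varphi$ is the four-form with
\begin{equation}\label{eq:hodge}
\alpha\wedge\xi\wedge\eta\wedge\psi=\varphi(\alpha^\sharp,\xi^\sharp,\eta^\sharp)\,\vol\qquad\text{for all }\alpha,\xi,\eta\in\g^*.
\end{equation}
The structure is \emph{cocalibrated} if $d\psi=0$, where $d$ is the Chevalley--Eilenberg differential of $\g$.

\subsection{Bivectors and Hamiltonian endomorphisms}

Let $A$ be an endomorphism of a finite-dimensional $\bF$-vector space $U$. We write $A_{\bC}$ for its complexification, with $A_{\bC}=A$ if $\bF=\bC$. A dot denotes the natural action of the Lie algebra $\mathfrak{gl}(U)$ on tensors, and $A$ \emph{annihilates} a tensor $T$ if $A.T=0$. We call $A$ \emph{Hamiltonian} if it annihilates some non-degenerate two-form. Since all such forms are equivalent, this means that $A$ is conjugate to an element of $\mathfrak{sp}(U,\omega)$ for any prescribed non-degenerate $\omega$.

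We view a bivector $b\in\Lambda^2U$ as a skew map $U^*\to U$. Its \emph{support} is the image $W$ of this map, and its \emph{rank} is $\dim W$. In a suitable basis of $W$ we have $b=x_1\wedge x_2+\cdots+x_{2m-1}\wedge x_{2m}$. Thus $b\in\Lambda^2W$, and bivectors of equal rank are $\GL(U)$-equivalent.

The next three lemmas are classical. Lemma \ref{le:jordan} goes back to Williamson \cite{Wi}, and for Lemma \ref{le:shorten} see \cite[Theorem 4.1.4]{GLR}. Related linear algebra is applied to closed two-forms on almost Abelian Lie algebras in \cite{ABDGH,CM}.

\begin{lemma}\label{le:bivector}
\begin{enumerate}
\item[(a)] $A$ annihilates a bivector of rank $r$ if and only if $A$ is Hamiltonian on some invariant subspace of dimension $r$.
\item[(b)] If $A_{\bC}$ annihilates a bivector of rank at least $r$, then so does $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In matrices, $A.b=Ab+bA^t$. If this vanishes, the support of $b$ is $A$-invariant. Now let $W$ be any invariant subspace and $A_W:=A|_W$. The bivectors $b$ with support $W$ are the inverses of the non-degenerate two-forms $\omega$ on $W$, and $A_Wb+bA_W^t=0$ is equivalent to $\omega A_W+A_W^t\omega=0$.

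(b) Let $\bF=\bR$, and write the given bivector as $b_1+ib_2$ with $b_1,b_2$ real. Then $A$ annihilates $b_1+tb_2$ for every $t$. Some $r\times r$ minor of this matrix is a polynomial in $t$ that does not vanish at $t=i$. Hence it is non-zero at some real $t$.
\end{proof}

Let $J_k(\lambda)$ be the Jordan block of size $k$ with eigenvalue $\lambda$. It acts on a \emph{chain} $x_1,\ldots,x_k$ by $x_i\mapsto\lambda x_i+x_{i-1}$, where $x_0=0$.

\begin{lemma}\label{le:jordan}
$A$ is Hamiltonian if and only if its complex Jordan normal form is a direct sum of matrices of the forms
\begin{equation}\label{eq:summands}
J_k(\lambda)\oplus J_k(-\lambda)\quad(\lambda\in\bC)\qquad\text{and}\qquad J_{2k}(0).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{le:bivector} with $r=\dim U$, we may assume $\bF=\bC$.

Let $A\in\mathfrak{sp}(U,\omega)$. Then $A$ is conjugate to $-A^t$, hence to $-A$, which pairs off the blocks with non-zero eigenvalues. The rank $r_j$ of $A^j$ is even for even $j$, because $\omega(A^j\cdot,\cdot)$ is then skew. So for odd $k$ the number $r_{k-1}-2r_k+r_{k+1}$ of blocks $J_k(0)$ is even, and these blocks pair off too.

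Conversely, it suffices to treat one summand. The first matrix in \eqref{eq:summands} is conjugate to $J_k(\lambda)\oplus(-J_k(\lambda)^t)$, which annihilates the canonical symplectic form of $\bC^k\oplus(\bC^k)^*$. The second annihilates the symplectic form $\omega(x_i,x_j)=(-1)^i\delta_{i+j,2k+1}$.
\end{proof}

\begin{lemma}\label{le:shorten}
Let $\bF=\bC$. The Jordan normal forms of the restrictions of $A$ to invariant subspaces are exactly those obtained by shortening some of the Jordan blocks of $A$, possibly to size zero.
\end{lemma}

\begin{proof}
Every shortening is realized on a span of initial segments of chains. Conversely, put $N:=A-\lambda\,\id$. The number of blocks with eigenvalue $\lambda$ and size at least $k$ is $\dim(\ker N\cap\operatorname{im}N^{k-1})$, and this cannot increase under restriction. So, for each $j$, neither can the size of the $j$-th largest block with eigenvalue $\lambda$.
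\end{proof}

\section{The bivector of a structure}\label{sec:rank}

Fix $0\neq\nu\in\Lambda^6\uf^*$. Contraction with $\nu$ is an isomorphism $\Lambda^2\uf\to\Lambda^4\uf^*$. We define \emph{the bivector of a structure} with Hodge dual $\psi$ to be the element $b\in\Lambda^2\uf$ with $\psi|_{\uf}=b\hook\nu$. Equivalently,
\begin{equation}\label{eq:b}
\xi\wedge\eta\wedge\psi|_{\uf}=b(\xi,\eta)\,\nu\qquad\text{for all }\xi,\eta\in\uf^*.
\end{equation}

\begin{proposition}\label{pro:rank}
The bivector of a structure has rank six if $\uf$ is non-degenerate for its metric, and rank four if $\uf$ is degenerate.
\end{proposition}

\begin{proof}
Write $\uf=\ker\alpha$ with $\alpha\in\g^*$, and put $v:=\alpha^\sharp\neq0$. Then $\uf=v^\perp$ is degenerate exactly when $g(v,v)=0$. For a six-form $\chi$ on $\g$, the product $\alpha\wedge\chi$ depends only on $\chi|_{\uf}$. We scale $\alpha$ so that it equals $\vol$ when $\chi|_{\uf}=\nu$. Then \eqref{eq:hodge} and \eqref{eq:b} give
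\[
b(\xi|_{\uf},\eta|_{\uf})=\varphi(v,\xi^\sharp,\eta^\sharp)\qquad\text{for all }\xi,\eta\in\g^*.
\]
Since restriction $\g^*\to\uf^*$ is onto, $b$ has the same rank as the two-form $v\hook\varphi$.

For any $x\in\g$, evaluate \eqref{eq:metric} on the pair $(x,x)$ and contract with $x$. The result is
\begin{equation}\label{eq:cube}
(x\hook\varphi)^3=6\,g(x,x)\;x\hook\vol .
\end{equation}
So $v\hook\varphi$ has rank six exactly when $g(v,v)\neq0$. If $g(v,v)=0$, choose $w$ with $g(v,w)\neq0$ and put $x=v+tw$ in \eqref{eq:cube}. The terms linear in $t$ give
\[
(v\hook\varphi)^2\wedge(w\hook\varphi)=4\,g(v,w)\;v\hook\vol\neq0 .
\]
Hence $(v\hook\varphi)^2\neq0$, and the rank is four.
\end{proof}

\section{Classification}\label{sec:class}

From now on, $\tau:=\tr(f)$ and $B:=f-\frac{\tau}{2}\,\id$.

\subsection{Reduction to a linear equation}

\begin{proposition}\label{pro:reduction}
\begin{enumerate}
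\item[(a)] For each type of structure over $\bF$, there is a cocalibrated structure of that type on $\g$ with $\uf$ non-degenerate if and only if $B$ annihilates a bivector of rank six.
\item[(b)] There is a cocalibrated split structure on $\g$ with $\uf$ degenerate if and only if $B$ annihilates a bivector of rank four.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a structure with Hodge dual $\psi$ and bivector $b$. Since $\uf$ is Abelian, $d\psi$ vanishes on $\uf$, and for $x_1,\ldots,x_4\in\uf$ we have
\[
d\psi(e_7,x_1,\ldots,x_4)=-\sum_{j=1}^4\psi(x_1,\ldots,fx_j,\ldots,x_4)=\bigl(f.(b\hook\nu)\bigr)(x_1,\ldots,x_4).
\]
Moreover $f.\nu=-\tau\nu$ and $\id.b=2b$, so $f.(b\hook\nu)=(f.b-\tau b)\hook\nu=(B.b)\hook\nu$. Therefore
\begin{equation}\label{eq:closed}
d\psi=0\quad\Longleftrightarrow\quad B.b=0 .
\end{equation}
With Proposition \ref{pro:rank}, this proves necessity in (a) and (b).

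Conversely, let $B.b=0$, where $b$ has rank six in case (a) and four in case (b). Every structure has a non-degenerate hyperplane, and every split structure has a degenerate one. Moving that hyperplane to $\uf$ by a linear map, we obtain a structure of the required type whose bivector $b_0$ has the same rank as $b$. Choose $P\in\GL(\uf)$ taking $b_0$ to $b$, extend it to $\g$ by $Pe_7=e_7$, and push the structure forward by $P$. The new Hodge dual restricts on $\uf$ to $P_*(b_0\hook\nu)=(\det P)^{-1}\,b\hook\nu$. By \eqref{eq:closed} and Proposition \ref{pro:rank}, the new structure is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
By Proposition \ref{pro:reduction}(a) and Lemma \ref{le:bivector}(a), condition (a) holds exactly when $B$ is Hamiltonian. The same is true of (d), since the metric of a $\G_2$-structure is definite. Hamiltonian endomorphisms are trace-free, and $\tr(B)=-2\tau$. So if one of $B$ and $f$ is Hamiltonian, then $\tau=0$ and $B=f$. Hence (a) and (d) are equivalent to (b). Finally, (c) says that the Jordan normal form of $f$ is a sum of matrices \eqref{eq:summands}, which is equivalent to (b) by Lemma \ref{le:jordan}.
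\end{proof}

\subsection{Reduction to rank four}

The following lemma removes both the case of rank six and the difference between the two fields.

\begin{lemma}\label{le:four}
If $B_{\bC}$ annihilates a bivector of rank at least four, then $B$ is Hamiltonian on some four-dimensional invariant subspace of $\uf$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:bivector}, either the conclusion holds or $B$ is Hamiltonian on all of $\uf$. In the latter case, Lemma \ref{le:jordan} shows that the characteristic polynomial of $B$ is $q(t^2)$ for a cubic $q\in\bF[t]$. As $q$ has a root in $\bF$, there is an eigenvalue $\lambda\in\bC$ with $\lambda^2\in\bF$. Take a summand \eqref{eq:summands} of $B_{\bC}$ with this eigenvalue and shorten it by replacing $k$ with $k-1$. The four remaining vectors of the Jordan basis span an invariant subspace $W'$, on which $B_{\bC}$ is still a sum of matrices \eqref{eq:summands}. For $\bF=\bC$, Lemma \ref{le:jordan} finishes the proof.

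For $\bF=\bR$, use a Jordan basis whose chains are real for real eigenvalues and come in conjugate pairs otherwise. If $\lambda$ is not real, then $-\lambda=\bar\lambda$, and we let the shortened summand consist of two conjugate chains. Whether or not $\lambda$ is real, $W'$ is then stable under conjugation. So it is the complexification of an invariant subspace of $\uf$, and Lemma \ref{le:jordan} applies to that subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
By Proposition \ref{pro:reduction}, condition (a) says that $B$ annihilates a bivector of rank at least four. By Lemmas \ref{le:bivector}(a) and \ref{le:four}, this is equivalent to
\begin{equation}\label{eq:star}
\text{$B$ is Hamiltonian on some four-dimensional invariant subspace,}
\end{equation}
and \eqref{eq:star} holds for $B$ if and only if it holds for $B_{\bC}$. It remains to recognize (b) and (c) as restatements of \eqref{eq:star}.

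\emph{Condition} (b). This says that there is a four-dimensional invariant subspace $W$ on which $f+\frac t2\,\id$ is Hamiltonian, where $t$ is the trace of $f$ on $\uf/W$. For any four-dimensional invariant subspace $W$, the traces of $f+\frac t2\,\id$ and of $B$ on $W$ are $\tau+t$ and $-(\tau+t)$. If either map is Hamiltonian on $W$, then $t=-\tau$ and the two maps coincide. So (b) is equivalent to \eqref{eq:star}.

\emph{Condition} (c). The Jordan normal form of $B_{\bC}$ is that of $f$ with the diagonal entries replaced by $\mu_i:=\lambda_i-\tau/2$. For a four-element set $I\subset\{1,\ldots,6\}$, let $J_I$ arise from it by shortening each block to the number of indices of $I$ that it contains. By Lemma \ref{le:shorten}, \eqref{eq:star} holds exactly when some $J_I$ is Hamiltonian.

If $J_I$ is Hamiltonian, then $I$ is a union of two pairs $I_1,I_2$, on each of which the $\mu_i$ sum to zero. With $I_3$ the complement of $I$, this property of the pairs is equivalent to (i), since either one forces $s=\tau$. So assume (i). We show that $J_I$ is Hamiltonian if and only if (ii) and (iii) hold.

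A non-zero eigenvalue $\mu$ of $J_I$ has the same multiplicity as $-\mu$, which is at most two, and the eigenvalue $0$ has multiplicity $0$, $2$ or $4$. By Lemma \ref{le:jordan}, $J_I$ therefore fails to be Hamiltonian precisely when it is
\[
J_2(\mu)\oplus J_1(-\mu)\oplus J_1(-\mu)\quad\text{with }\mu\neq0,\qquad\text{or}\qquad J_3(0)\oplus J_1(0).
\]
The first case means that some $i_1\in I_1$ and $i_2\in I_2$ share a block with $\mu_{i_1}\neq0$ while their partners lie in different blocks. This is the failure of (ii). For the second case, note that a block containing three indices of $I$ contains one of the two pairs and meets the other. This forces $\mu_i=0$, that is $\lambda_i=s/2$, for all $i\in I$. So (iii) fails exactly when a block contains three indices of $I$ but not the fourth, which is the second case.
\end{proof}

We close by recovering the consequences drawn in \cite{F1}.

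\begin{corollary}
\begin{enumerate}
\item[(a)] Let $\bF=\bR$. Then $\g$ carries a cocalibrated $\G_2^*$-structure if and only if $\g_{\bC}$ carries a cocalibrated $(\G_2)_{\bC}$-structure. Both hold if $\g$ carries a cocalibrated $\G_2$-structure.
\item[(b)] Let $\g$ be nilpotent. Then $\g$ carries a cocalibrated split structure. If $\bF=\bR$, it carries a cocalibrated $\G_2$-structure exactly when the list of Jordan block sizes of $f$ is none of $(5,1)$, $(3,2,1)$, $(3,1,1,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{Th2}(c) and Theorem \ref{Th1}. In (b), $B=f$ is nilpotent, and the three listed partitions of $6$ are the only ones in which an odd part has odd multiplicity. Theorem \ref{Th1} gives the claim about $\G_2$-structures, and also a split structure for all other partitions. The three exceptions shorten to $(4)$, $(2,2)$ and $(1,1,1,1)$ respectively, so they satisfy \eqref{eq:star}.
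\end{proof}

\end{document}
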